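\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=false]{hyperref}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{example}[subsection]{Example}
\newtheorem{remark}[subsection]{Remark}
\numberwithin{equation}{section}

\def\cA{{\mathcal A}}
\def\cB{{\mathcal B}}
\def\cC{{\mathcal C}}
\def\cE{{\mathcal E}}
\def\cF{{\mathcal F}}
\def\cH{{\mathcal H}}
\def\cO{{\mathcal O}}
\def\cV{{\mathcal V}}
\def\cW{{\mathcal W}}
\def\gg{{\mathfrak g}}
\def\gh{{\mathfrak h}}
\def\gn{{\mathfrak n}}
\def\CC{{\mathbb C}}
\def\ZZ{{\mathbb Z}}
\DeclareMathOperator{\Com}{Com}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Iso}{Iso}
\DeclareMathOperator{\wt}{wt}

\begin{document}
\pagestyle{plain}

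\title{Strong finite generation of affine cosets by elementary methods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\gg$ be a reductive Lie algebra with a nondegenerate invariant form $B$, and let $\cA^k$ be a family of vertex (super)algebras receiving a map from $V^k(\gg,B)$. Creutzig and Linshaw identified the large level limit of $\Com(V^k(\gg,B),\cA^k)$ with an orbifold. They deduced that this coset is strongly finitely generated at generic level when $\cA^k$ is built from affine and free field algebras. We give a short, self-contained proof of both statements. The limit is found by comparing graded characters. Orbifolds of free field algebras of all types are treated at once, using one formula for the modes of a quadratic field, a residue, and polynomial interpolation. Apart from basic vertex algebra identities, we need only the classical invariant theory of Hilbert and Weyl.
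\end{abstract}

\maketitle

\section{Introduction}

The {\it coset} $\Com(\cV,\cA)$ of a vertex subalgebra $\cV\subseteq\cA$ consists of the fields of $\cA$ that commute with $\cV$ \cite{GKO,FZ}. It is easy to define but hard to present, since generators of $\cA$ do not supply generators of the coset. The first thing one wants to know is whether it is {\it strongly finitely generated}, that is, spanned by the normally ordered monomials in finitely many fields and their derivatives.

The main theorem of Creutzig and Linshaw's paper \cite{CL} settles this for a large class of cosets of the universal affine vertex algebra $V^k(\gg,B)$, where $\gg$ is reductive and $B$ is nondegenerate. It has two parts. The first \cite[Theorem 6.10]{CL} concerns families $\cA^k$ whose limit as $k\to\infty$ is the tensor product of a Heisenberg algebra, coming from $V^k(\gg,B)$, with a vertex algebra $\tilde\cA$. It says that
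$$\lim_{k\to\infty}\Com(V^k(\gg,B),\cA^k)\cong\tilde\cA^G,$$
where $G$ is a reductive group integrating the action of $\gg$. The second \cite[Corollaries 6.11 and 6.12]{CL} says that the coset is strongly finitely generated for generic $k$ whenever $\tilde\cA$ is a tensor product of $G$-stable free field algebras and affine vertex algebras at generic level. This covers the following families.
\begin{enumerate}
\item $\cA^k=V^k(\gg',B')$, where $(\gg',B')$ is a Lie superalgebra with a nondegenerate form which extends $(\gg,B)$.
\item $\cA^k=V^{k-l}(\gg',B')\otimes\cF$, where $\cF$ is a free field algebra with an action of $V^l(\gg,B)$.
\item $\cA^k=V^{k-l}(\gg',B')\otimes V^l(\gg'',B'')$, where $(\gg'',B'')$ is a second such extension and $l$ is generic.
\end{enumerate}
We reprove both parts in full; see Theorem \ref{thm:limit} and Corollaries \ref{cor:general} and \ref{cor:three}.

The difficulty lies in showing that $\cF^G$ is strongly finitely generated for a free field algebra $\cF$ and a reductive group $G$. The proof in \cite{CL}, surveyed in \cite{LL}, draws on a series of earlier papers. It starts from four structure theorems, for the invariants of the Heisenberg, free fermion, $\beta\gamma$ and symplectic fermion algebras under their full automorphism groups \cite{LII,LIII,LIV,CLII}. It then decomposes $\cF$ into irreducible highest-weight modules over these invariant algebras \cite{KR}, and shows that each module is $C_1$-cofinite by the method of \cite{LI}. The passage to cosets uses the Sugawara operator and complete reducibility at generic level. Recently Riesen \cite{R} proved that strong finite generation passes from a simple, nonnegatively graded, connected vertex algebra to its orbifold by a {\it finite} group. That proof, like ours, combines a bound on degrees with a bound on orders of derivatives. It inserts auxiliary fields for each group element, so it does not apply to the groups that occur here.

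We keep the outline of \cite{CL}, which goes from cosets to orbifolds of free fields and from there to the subalgebra $\cW$ of quadratic invariants. The results just listed are replaced by three short arguments.

First, a determinant or permanent of quadratic invariants vanishes, and this yields a relation in which the quadratic generator of a given weight appears with a coefficient $R_m$. The use of such relations goes back to \cite{BFH}, and the idea of computing the coefficient recursively, as a rational function of the indices, is Linshaw's \cite{LIII}. We choose the parities of the indices so that one recursion serves for all four types of free fields. A residue of $R_m$ is then $\pm mR_{m-1}$, so $R_m\neq0$. Since $R_m$ is homogeneous, this removes the generators of all large weights at once.

Second, an invariant of bounded degree and large weight is obtained from another invariant by a single polarization operator which raises the order of a derivative by a large amount. By interpolation, this operator can be replaced by low modes of fields of $\cW$ of large weight, and such modes produce only decomposable vectors. Linshaw already used nonnegative modes of quadratic fields to realize prescribed linear maps on the generators \cite{LI}. Our version needs a number of modes that depends only on the degree of the invariant, and this makes the module theory of $\cW$ unnecessary.

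Third, the space of vectors killed by the positive modes of the currents can only grow in the limit $k\to\infty$. A character inequality valid for any graded module shows that it does not grow.

Sections \ref{sec:va} and \ref{sec:families} contain preliminaries. The first two arguments occupy Section \ref{sec:free}, Section \ref{sec:affine} adds affine tensor factors, and the third argument is in Section \ref{sec:cosets}. Two examples follow in Section \ref{sec:examples}. We do not revisit the minimal generating sets or the results at special levels in \cite{CL}.

\section{Vertex algebras}\label{sec:va}

We refer to \cite{K} for the basic theory. Vertex algebras may be super. We write $a(z)=\sum_n a(n)z^{-n-1}$, so that $:\!ab\!:\ =a(-1)b$ and $(\partial^ja)(-1)=j!\,a(-j-1)$. Every vertex algebra $\cV$ below is graded by weights in $\frac12\ZZ_{\geq0}$, with finite-dimensional components $\cV[n]$ and $\cV[0]=\CC1$. The mode $a(n)$ changes weight by $\wt(a)-n-1$, and homomorphisms preserve weight and parity. We put $\cV_+=\bigoplus_{n>0}\cV[n]$ and $\chi(\cV)=\sum_n\dim\cV[n]\,q^n$.

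\subsection{Strong generation}
Let $S\subseteq\cV_+$ be a set of homogeneous elements. A {\it monomial in $S$} is a vector $g_1(-k_1)\cdots g_m(-k_m)1$ with $g_i\in S$ and $k_i\geq1$. Its {\it order} is $k_1+\dots+k_m$. The set $S$ {\it strongly generates} $\cV$ if these monomials span $\cV$.

\begin{lemma}\label{lem:order}
If $\mu$ is a monomial in $S$ of order $\ell$, and $r\leq\ell-2$, then
$$\mu(r)\cV\subseteq\sum_{g\in S,\ j\geq1}g(-j)\cV.$$
\end{lemma}

\begin{proof}
If $\mu=1$, then $r\leq-2$ and $\mu(r)=0$. Otherwise $\mu=g(-k)\nu$ with $\nu$ of order $\ell-k$, and
$$\mu(r)=\sum_{j\geq0}\binom{k+j-1}{j}\big(g(-k-j)\nu(r+j)\pm\nu(r-k-j)g(j)\big).$$
The first term has the required form. Induction applies to the second, since $r-k-j\leq(\ell-k)-2$.
\end{proof}

Let $C_1(\cV)$ be the span of the vectors $a(-1)b$ and $\partial a$, for $a,b\in\cV_+$. The next criterion is due to Li \cite{Li}.

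\begin{lemma}\label{lem:c1}
If $\cV[n]\subseteq C_1(\cV)$ for all $n>h$, then a homogeneous basis $S$ of $\bigoplus_{0<n\leq h}\cV[n]$ strongly generates $\cV$.
\end{lemma}

\begin{proof}
The span $P$ of the monomials in $S$ is stable under $\partial$ and under $g(-j)$ for $g\in S$, $j\geq1$. Suppose that $n>h$ and that $P$ contains all vectors of weight less than $n$. Then it contains the derivatives of weight $n$. In a product $a(-1)b$ of weight $n$ with $a,b\in\cV_+$, we may take $a$ to be a monomial of positive order. Lemma \ref{lem:order} with $r=-1$ writes $a(-1)b$ as a sum of vectors $g(-j)v$ with $\wt(v)<n$. Hence $\cV[n]\subseteq P$.
\end{proof}

\subsection{Affine vertex algebras}
Lie superalgebras are finite-dimensional, and a {\it form} on one is always even, supersymmetric, invariant and nondegenerate. Given such a pair $(\gg,B)$, the vertex algebra $V^k(\gg,B)$ is freely generated by fields $X^\xi$ of weight one, linear in $\xi\in\gg$, with
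$$X^\xi(z)X^\eta(w)\sim kB(\xi,\eta)(z-w)^{-2}+X^{[\xi,\eta]}(w)(z-w)^{-1}.$$

\subsection{Free field algebras}
Let $s\geq1$ be an integer. Let $U$ be a finite-dimensional space of pure parity $p\in\{0,1\}$, with a nondegenerate pairing such that $(u,v)=(-1)^{p+s}(v,u)$. Its isometry group $\Iso(U)$ is orthogonal or symplectic. We denote by $\cF(U,s)$ the vertex algebra freely generated by fields $u\in U$ of weight $s/2$, with
$$u(z)v(w)\sim(s-1)!\,(u,v)\,(z-w)^{-s}.$$
For $(p,s)=(0,2),(1,1),(0,1),(1,2)$ these are the Heisenberg, free fermion, $\beta\gamma$ and symplectic fermion algebras. Larger $s$ gives the generalized free fields of \cite{CLIII}, which require no extra work. A {\it free field algebra} is a finite tensor product $\cF=\bigotimes_i\cF(U^i,s_i)$.

As a vector space, $\cF$ is the free supercommutative algebra on the spaces $U^i_c=\{u_c\mid u\in U^i\}$, where $u_c=\partial^cu$ and $c\geq0$. Juxtaposition and {\it degree} will always refer to this supercommutative product. For $u$ in one of the spaces $U=U^i$, with $s=s_i$, we have $u(z)=u(z)_-+u(z)_+$. Here $u(z)_-$ is a multiplication operator and $u(z)_+$ is a superderivation killing the other tensor factors:
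\begin{equation}\label{eq:fock}
u(z)_-=\sum_{c\geq0}\frac{z^c}{c!}\,u_c,\qquad u(z)_+v_c=(c+s-1)!\,(u,v)\,z^{-c-s}\quad(v\in U).
\end{equation}
The operator $\partial$ is the derivation $u_c\mapsto u_{c+1}$. By Wick's theorem, if $a$ and $b$ have degrees $d$ and $e$, then
\begin{equation}\label{eq:wick}
a(-1)b=ab+(\text{terms of degree less than }d+e).
\end{equation}
The group $\prod_i\Iso(U^i)$ acts on $\cF$, preserving both the vertex algebra structure and the supercommutative product.

\section{Deformable families}\label{sec:families}

A statement holds for {\it generic} values of some complex parameters if it holds outside countably many hypersurfaces. For one parameter this means outside a countable set, as in \cite{LIII} and \cite[Corollary 3.4]{CL}.

Let $\cO$ be obtained from $\CC[t_1,\dots,t_r]$ by inverting at most countably many polynomials, none vanishing at the origin. A {\it deformable family} is a weight-graded vertex algebra $\cB$ over $\cO$ such that each $\cB[n]$ is free of finite rank and $\cB[0]=\cO1$. Setting $t=\tau$ gives a vertex algebra $\cB_\tau$ over $\CC$, which is defined for $\tau=0$ and for generic $\tau$. The rings $F_K$ with $0\in K$ used in \cite{CL} are the case $r=1$, with $t=1/\kappa$, and the limit $\kappa\to\infty$ is $\cB_0$. The following observation is from \cite{CLI}.

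\begin{lemma}\label{lem:deform}
Let $S\subseteq\cB$ be a set of homogeneous elements whose image strongly generates $\cB_0$. Then its image strongly generates $\cB_\tau$ for generic $\tau$.
\end{lemma}

\begin{proof}
For each $n$, choose monomials in $S$ whose images form a basis of $\cB_0[n]$. Their determinant with respect to an $\cO$-basis of $\cB[n]$ is nonzero at the origin. It suffices to avoid the zeros of these countably many determinants.
\end{proof}

\begin{example}\label{ex:affine}
Let $\gg'$ be a Lie superalgebra with a form $B'$, and let $l\in\CC$. Let $\cV(\gg',l)$ be the vertex algebra over $\CC[t]$ freely generated by fields $b^x$, $x\in\gg'$, with
$$b^x(z)b^y(w)\sim(1-lt^2)B'(x,y)(z-w)^{-2}+t\,b^{[x,y]}(w)(z-w)^{-1}.$$
This is the affine vertex algebra of $\gg'[t]$ with bracket $t[\ ,\ ]$. For $\tau\neq0$, the map $b^x\mapsto\tau X^x$ identifies its fiber with $V^{k-l}(\gg',B')$, where $k=\tau^{-2}$. Its fiber at $0$ is the free field algebra
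$$\cF(\gg')=\cF(\gg'_{\mathrm{even}},2)\otimes\cF(\gg'_{\mathrm{odd}},2).$$
We use the same notation for any nondegenerate graded subspace of $\gg'$. The Poincar\'e--Birkhoff--Witt symmetrization map is an isomorphism of graded $\CC[t]$-modules
\begin{equation}\label{eq:pbw}
\CC[t]\otimes\cF(\gg')\cong\cV(\gg',l),
\end{equation}
which commutes with all automorphisms and derivations of $(\gg',B')$.
\end{example}

\section{Orbifolds of free field algebras}\label{sec:free}

Fix a free field algebra $\cF=\bigotimes_i\cF(U^i,s_i)$ and a reductive subgroup $G\subseteq\prod_i\Iso(U^i)$. We need two classical facts. If $M$ is a finite-dimensional $G$-module, there is an integer $D$ such that $\Sym(M^{\oplus d})^G$ is generated in degrees at most $D$, for every $d$. This is Hilbert's finiteness theorem combined with Weyl's polarization theorem \cite[Theorem 2.5A]{W}. If $G$ is the full orthogonal or symplectic group of $M$, the quadratic invariants given by the pairing generate \cite[Theorems 2.9A and 6.1A]{W}.

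\begin{lemma}\label{lem:degree}
There is an integer $D$ such that the supercommutative algebra $\cF^G$ is generated in degrees at most $D$.
\end{lemma}

\begin{proof}
Take $M=\bigoplus_iU^i$, ignoring parity. The multilinear part of $\Sym(M^{\oplus d})$ is $M^{\otimes d}$. It follows that every invariant in $U^{i_1}\otimes\dots\otimes U^{i_d}$ is a sum of tensors obtained by dividing the $d$ positions into blocks of size at most $D$ and placing an invariant on each block. The equivariant maps
$$U^{i_1}\otimes\dots\otimes U^{i_d}\to\cF,\qquad u^1\otimes\dots\otimes u^d\mapsto u^1_{c_1}\cdots u^d_{c_d},$$
have images spanning $\cF$. Since $G$ is reductive, the images of the invariants span $\cF^G$. Each $U^i$ has pure parity, so gathering the positions of each block costs only an overall sign.
\end{proof}

Until Theorem \ref{thm:free}, we single out one tensor factor $\cF(U,s)$ and put
$$\cW=\cF(U,s)^{\Iso(U)}\subseteq\cF^G.$$
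Choose bases $\{e^i\}$ and $\{f^i\}$ of $U$ with $(f^i,e^j)=\delta_{i,j}$. Then $\sum_if^i\otimes e^i=(-1)^{p+s}\sum_ie^i\otimes f^i$, so the quadratic invariants
$$\omega_{a,b}=\sum_ie^i_af^i_b\qquad(a,b\geq0)$$
satisfy $\omega_{b,a}=(-1)^s\omega_{a,b}$. They have weight $a+b+s$. The proof of Lemma \ref{lem:degree}, with the pairing on each block, shows that they generate $\cW$ as a commutative algebra.

Let $E_{c',c}$ be the even derivation of $\cF$ which sends $u_c$ to $u_{c'}$ for $u\in U$ and kills all other generators. These {\it polarization operators} commute with $G$. Write $[x]_r=x(x-1)\cdots(x-r+1)$ for $r\geq0$, and $[x]_{-1}=1/(x+1)$.

\begin{lemma}\label{lem:modes}
Suppose that $r\geq-1$ and that $N=a+b+s-r-1$ is nonnegative. As operators on $\cF$,
\begin{equation}\label{eq:modes}
\omega_{a,b}(r)=\delta_{r,-1}\,\omega_{a,b}+\sum_{c\geq0}\Big((-1)^b[b+c+s-1]_r+(-1)^{a+s}[a+c+s-1]_r\Big)E_{c+N,c},
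\end{equation}
where the first term acts by multiplication.
\end{lemma}

\begin{proof}
Split both factors of $\omega_{a,b}(z)=\sum_i:\!\partial^ae^i(z)\,\partial^bf^i(z)\!:$ as in \eqref{eq:fock}. The product of the two multiplication operators is a power series with constant term $\omega_{a,b}$. The product of the two superderivations lowers weight, so it contributes nothing to a mode of weight $N\geq0$. What remains is the even derivation
$$\sum_i\big(\partial^ae^i(z)_-\,\partial^bf^i(z)_++(-1)^p\,\partial^bf^i(z)_-\,\partial^ae^i(z)_+\big).$$
Since $\sum_i(f^i,v)e^i=v$ and $\sum_i(e^i,v)f^i=(-1)^{p+s}v$, it sends $v_c$ to
$$(-1)^b\frac{(b+c+s-1)!}{z^{b+c+s}}\,\partial^av(z)_-+(-1)^{a+s}\frac{(a+c+s-1)!}{z^{a+c+s}}\,\partial^bv(z)_-.$$
Now take the coefficient of $z^{-r-1}$.
\end{proof}

We use \eqref{eq:modes} twice, first with $r=-1$ and then with $r\geq0$.

\begin{lemma}\label{lem:quadratic}
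There is an integer $h\geq s$ such that $\cW[n]\subseteq C_1(\cW)$ for all $n>h$.
\end{lemma}

\begin{proof}
Write $\equiv$ for congruence modulo $C_1(\cW)$, and put $j_n=\omega_{0,n-s}$ for integers $n\geq s$. From $\partial\omega_{a,b}=\omega_{a+1,b}+\omega_{a,b+1}$ we get $\omega_{a,b}\equiv(-1)^aj_{a+b+s}$. For $w\in\cW_+$, formula \eqref{eq:modes} gives
\begin{equation}\label{eq:absorb}
\omega_{a,b}\,w\equiv-\sum_{c\geq0}\Big(\frac{(-1)^b}{b+c+s}+\frac{(-1)^{a+s}}{a+c+s}\Big)E_{c+a+b+s,c}\,w.
\end{equation}
Thus one factor in a product of quadratics can be removed, at the cost of adding its weight to one of the remaining indices in all possible ways. Repeating this shows that $j_n$ spans $\cW[n]$ modulo $C_1(\cW)$. If $n$ is odd, then $j_n\equiv0$, because $(-1)^sj_n=\omega_{n-s,0}\equiv(-1)^{n-s}j_n$. It remains to show that $j_n\equiv0$ for large even $n$.

\smallskip\noindent{\it A relation.}
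Consider indices $a_0,b_0,\dots,a_m,b_m\geq0$ such that
\begin{equation}\label{eq:parity}
a_i\ \text{ and }\ b_i+s\ \text{ are even for all } i.
\end{equation}
Put $x_i=a_i+s/2$, $y_i=b_i+s/2$ and $n=\sum_i(x_i+y_i)$. When \eqref{eq:absorb} is used to remove $\omega_{a_m,b_m}$, both numerators equal $(-1)^s$, and the shift $x_m+y_m$ is even, so \eqref{eq:parity} is preserved. By induction on $m$,
\begin{equation}\label{eq:product}
\omega_{a_0,b_0}\cdots\omega_{a_m,b_m}\equiv(-1)^{m(s+1)}\rho_m(x_0,y_0;\dots;x_m,y_m)\,j_n,
\end{equation}
where $\rho_0=1$ and
\begin{equation}\label{eq:recursion}
\rho_m=\sum_{z\in\{x_0,y_0,\dots,x_{m-1},y_{m-1}\}}\Big(\frac1{x_m+z}+\frac1{y_m+z}\Big)\,\rho_{m-1}\big|_{z\mapsto z+x_m+y_m}.
\end{equation}
Here $z$ runs over the $2m$ variables of $\rho_{m-1}$. So $\rho_m$ is a sum of products of $m$ factors, each the reciprocal of a sum of distinct variables.

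For a permutation $\sigma$ of $\{0,\dots,m\}$, let $\epsilon(\sigma)$ be its sign if $U$ is even, and $1$ if $U$ is odd. When $m=\dim U$, we have
$$\sum_\sigma\epsilon(\sigma)\,\omega_{a_0,b_{\sigma(0)}}\cdots\omega_{a_m,b_{\sigma(m)}}=0.$$
Indeed, expand the product into terms $\prod_ie^{k_i}_{a_i}f^{k_i}_{b_{\sigma(i)}}$. For fixed $k_0,\dots,k_m$ there are $i\neq i'$ with $k_i=k_{i'}$, and the contributions of $\sigma$ and $\sigma\circ(i\ i')$ cancel. By \eqref{eq:product}, for $m=\dim U$ we obtain
\begin{equation}\label{eq:remainder}
R_m\,j_n\equiv0,\qquad\text{where }\ R_m=\sum_\sigma\epsilon(\sigma)\,\rho_m(x_0,y_{\sigma(0)};\dots;x_m,y_{\sigma(m)}).
\end{equation}

\smallskip\noindent{\it A residue.}
Regard the $x_i$ and $y_i$ as independent variables. We claim that for all $m\geq1$,
\begin{equation}\label{eq:residue}
\big((x_m+y_m)R_m\big)\big|_{x_m+y_m=0}=(-1)^{p+1}\,m\,R_{m-1}.
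\end{equation}
Expand the summand indexed by $\sigma$ using \eqref{eq:recursion}. After the substitution in $\rho_{m-1}$, any of its denominators that involves $x_m$ is a sum of more than two variables. So the denominator $x_m+y_m$ arises only from the factor $1/(x_m+z)$ with $z=y_m$, and this requires $\sigma(i)=m$ for some $i<m$. On the hyperplane $x_m+y_m=0$, the substitution $y_m\mapsto y_m+x_m+y_{\sigma(m)}$ simply replaces $y_m$ by $y_{\sigma(m)}$. The surviving term is therefore
$$\epsilon(\sigma)\,\rho_{m-1}(x_0,y_{\sigma'(0)};\dots;x_{m-1},y_{\sigma'(m-1)}),\qquad\sigma'=\sigma\circ(i\ m).$$
Each permutation $\sigma'$ of $\{0,\dots,m-1\}$ occurs once for each of the $m$ choices of $i$, and $\epsilon(\sigma)=(-1)^{p+1}\epsilon(\sigma')$. This proves \eqref{eq:residue}. Since $R_0=1$, every $R_m$ is a nonzero rational function.

\smallskip\noindent{\it A choice of indices.}
Take $m=\dim U$. Write $R_m=P/Q$, where $Q$ is a product of sums of variables and $P$ is a nonzero homogeneous polynomial, of degree $e$ say. By homogeneity, $P$ does not vanish identically on the hyperplane $\sum_i(x_i+y_i)=n$ for any $n>0$. There it is a polynomial of degree at most $e$ in the variables other than $x_0$. Hence it is nonzero at a point where each index other than $a_0$ takes one of the $e+1$ smallest values allowed by \eqref{eq:parity}. These values are bounded independently of $n$. So if $n$ is large and even, the remaining index $a_0$ is a nonnegative even integer, and \eqref{eq:remainder} gives $j_n\equiv0$.
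\end{proof}

\begin{lemma}\label{lem:polar}
Let $I$ be a set of $d$ nonnegative integers, and suppose that $v\in\cF^G$ involves the spaces $U_c$ only for $c\in I$. If $m\in I$ and $N\geq2dh$, then $E_{m+N,m}\,v\in C_1(\cF^G)$.
\end{lemma}

\begin{proof}
Let $r$ run over the $d$ integers with $0\leq r<2d$ and $N+r$ odd, and put $\nu_r=\omega_{0,N+r+1-s}$. By \eqref{eq:modes},
$$\nu_r(r)=(-1)^s\sum_{c\geq0}\phi_r(c)E_{c+N,c},\qquad\phi_r(c)=[c+N+r]_r+[c+s-1]_r.$$
The substitution $c\mapsto-N-s-c$ exchanges the two summands of $\phi_r$ and multiplies them by $(-1)^r$. So in the variable $y=2c+N+s$, the polynomial $\phi_r$ has degree exactly $r$ and the parity of $r$. The $d$ polynomials $\phi_r$ therefore span the space of all $y^\delta\psi(y^2)$ with $\deg\psi<d$, where $\delta\in\{0,1\}$ is their common parity. Since $y$ takes distinct positive values on $I$, some linear combination of the $\phi_r$ equals $1$ at $m$ and $0$ on the rest of $I$. Thus $E_{m+N,m}v$ is a linear combination of the vectors $\nu_r(r)v$.

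By Lemmas \ref{lem:quadratic} and \ref{lem:c1}, $\cW$ is strongly generated by elements of weight at most $h$. A monomial of order $\ell$ in these has weight at most $h\ell$. But $\wt(\nu_r)>N\geq(r+1)h$, so $\nu_r$ is a linear combination of monomials of order at least $r+2$. By Lemma \ref{lem:order}, applied in $\cF^G$, the vector $\nu_r(r)v$ is a sum of products $a(-1)b$ with $a\in\cW_+$ and $b\in\cF^G$. Hence it lies in $\cW_++C_1(\cF^G)$. Its homogeneous components have weight at least $N>h$, so it lies in $C_1(\cF^G)$ by Lemma \ref{lem:quadratic}.
\end{proof}

\begin{thm}\label{thm:free}
For every free field algebra $\cF=\bigotimes_i\cF(U^i,s_i)$ and every reductive subgroup $G\subseteq\prod_i\Iso(U^i)$, the orbifold $\cF^G$ is strongly finitely generated.
\end{thm}

\begin{proof}
Take $D$ as in Lemma \ref{lem:degree}, and take $h$ so that Lemma \ref{lem:quadratic} holds for every tensor factor. By \eqref{eq:wick} and induction on degree, each weight space of $\cF^G$ is spanned modulo $C_1(\cF^G)$ by invariants $w$ of degree at most $D$. We may assume that $w$ is homogeneous in each space $U^i_c$, since $G$ preserves this multigrading. By Lemma \ref{lem:c1}, it suffices to show that $w\in C_1(\cF^G)$ when $\wt(w)$ is large.

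If $\wt(w)$ is large enough, then $w$ has degree $e>0$ in $U_M$ for some $U=U^i$ and some $M\geq2Dh+D$. Since $\deg w\leq D$, there is also an $m\in\{0,\dots,D\}$ such that $w$ does not involve $U_m$. Put $v=E_{m,M}w\in\cF^G$. As $E_{M,m}w=0$, we have
$$E_{M,m}v=[E_{M,m},E_{m,M}]\,w=(E_{M,M}-E_{m,m})\,w=ew.$$
The vector $v$ is multihomogeneous of degree at most $D$, so it involves at most $D$ of the spaces $U_c$, one of which is $U_m$. Lemma \ref{lem:polar} with $N=M-m$ gives $w\in C_1(\cF^G)$.
\end{proof}

\section{Orbifolds with affine tensor factors}\label{sec:affine}

\begin{thm}\label{thm:affine}
Let $\cF=\bigotimes_i\cF(U^i,s_i)$, and let $\gg_1,\dots,\gg_r$ be Lie superalgebras with forms $B_1,\dots,B_r$. Let a reductive group $G$ act on each $U^i$ by isometries and on each $(\gg_j,B_j)$ by automorphisms. Then for generic $(l_1,\dots,l_r)$,
$$\big(\cF\otimes V^{l_1}(\gg_1,B_1)\otimes\dots\otimes V^{l_r}(\gg_r,B_r)\big)^G$$
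has a finite strong generating set, whose weights do not depend on the levels.
\end{thm}

\begin{proof}
Let $\cB=\cF\otimes\bigotimes_j\cV(\gg_j,0)$, with a separate parameter $t_j$ for each $j$. By \eqref{eq:pbw}, $\cB\cong\CC[t_1,\dots,t_r]\otimes\cB_0$ as a graded module over $G$ and $\CC[t_1,\dots,t_r]$. Hence $\cB^G$ is a deformable family with fibers $(\cB_\tau)^G$. Since $\cB_0$ is a free field algebra, the claim follows from Theorem \ref{thm:free} and Lemma \ref{lem:deform}, with $l_j=\tau_j^{-2}$.
\end{proof}

\section{Cosets of $V^k(\gg,B)$ at generic level}\label{sec:cosets}

Let $\gg$ be a reductive Lie algebra of dimension $d$ with a form $B$. In this section there is a single parameter $t$, so $\cO$ is a principal ideal domain. A $\gg$-module is called {\it semisimple} if it is a sum of finite-dimensional irreducible modules.

\begin{defn}\label{def:good}
Let $\cA$ be a deformable family with even elements $a^\xi\in\cA[1]$, linear in $\xi\in\gg$. We call $\cA$ {\it good} if it has the following properties.
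\begin{enumerate}
\item $a^\xi(z)a^\eta(w)\sim B(\xi,\eta)(z-w)^{-2}+t\,a^{[\xi,\eta]}(w)(z-w)^{-1}$.
\item The operators $t^{-1}a^\xi(0)$ preserve $\cA$ and make it a semisimple $\gg$-module.
\item $\cA_0=\cH(d)\otimes\tilde\cA$, where $\cH(d)$ is the Heisenberg algebra generated by the images of the $a^\xi$, and $\tilde\cA$ is a vertex subalgebra.
\end{enumerate}
\end{defn}

For $k=\tau^{-2}$ we write $\cA^k=\cA_\tau$. By (1), there is a homomorphism $V^k(\gg,B)\to\cA^k$ with $X^\xi\mapsto\tau^{-1}a^\xi$. By (3), $\tilde\cA$ is the joint kernel on $\cA_0$ of the modes $a^\xi(j)$ with $j>0$. The action of $\gg$ in (2) is by $\cO$-linear derivations which normalize these modes, so it induces an action on $\tilde\cA$.

\begin{remark}\label{rem:hyp}
These are conditions (1), (3) and (4) of \cite[Definition 6.1]{CL}. We do not need the Virasoro elements or condition (5) of that definition. Our condition (2) is the infinitesimal form of the action of the connected group $G$ on $\cA$, and $\tilde\cA^\gg=\tilde\cA^G$. Semisimplicity restricts only the action of the center of $\gg$. It is part of the setting of \cite{CL}, where each abelian summand integrates to $\CC^*$; see Remark 6.2 and the proof of Corollary 6.8 there. Example \ref{ex:nagata} shows that it cannot be omitted.
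\end{remark}

\begin{thm}\label{thm:limit}
Let $\cA$ be good, and let $\cC\subseteq\cA$ be the commutant of the fields $a^\xi$. Then $\cC$ is a deformable family, its fiber $\cC_\tau$ equals $\Com(V^k(\gg,B),\cA^k)$ for generic $k=\tau^{-2}$, and its limit is
$$\cC_0\cong\tilde\cA^\gg.$$
\end{thm}

\begin{proof}
Consider the $\gg$-submodule
$$\Omega=\{v\in\cA\mid a^\xi(j)v=0\text{ for all }\xi\in\gg,\ j>0\},$$
so that $\cC=\Omega^\gg$. Each of $\Omega[n]$ and $\cC[n]$ is the kernel of a finite matrix over $\cO$. By the Smith normal form, such a kernel is a free direct summand of $\cA[n]$, and it specializes to the kernel of the specialized matrix at all but finitely many points. This proves the first two assertions. It also shows that $\Omega_0=\Omega/t\Omega$ is a subspace of $\tilde\cA$. We claim that $\Omega_0=\tilde\cA$.

Fix a generic $\tau$, and regard $M=\cA_\tau$ as a module over the Lie algebra $\gn=\gg\otimes z\CC[z]$ of positive modes. Then $\chi(M^\gn)=\chi(\Omega_0)$. The graded dual $M^*$ satisfies $M^*/\gn M^*=(M^\gn)^*$. Since $\gn$ raises weights in $M^*$, any graded complement of $\gn M^*$ generates $M^*$ over $U(\gn)$. The character of $U(\gn)$ is $\prod_{j\geq1}(1-q^j)^{-d}=\chi(\cH(d))$. Therefore, coefficient by coefficient,
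$$\chi(\cH(d))\,\chi(\tilde\cA)=\chi(\cA_0)=\chi(M)\leq\chi(\cH(d))\,\chi(\Omega_0).$$
If $\Omega_0\subseteq\tilde\cA$ were proper, this would fail in the lowest weight where they differ. This proves the claim.

Thus reduction modulo $t$ is a surjection $\Omega\to\tilde\cA$ of semisimple $\gg$-modules. Taking invariants gives a surjection $\cC\to\tilde\cA^\gg$. It respects all vertex algebra products, and its kernel is $\cC\cap t\cA=t\cC$.
\end{proof}

\begin{cor}\label{cor:general}
Let $\cA$ be good. Suppose that $\tilde\cA$ is a tensor product of algebras $\cF(U^i,s_i)$ and affine vertex algebras $V^{l_j}(\gg_j,B_j)$ at generic levels, and that $\gg$ preserves each factor. Then $\Com(V^k(\gg,B),\cA^k)$ is strongly finitely generated for generic $k$.
\end{cor}

\begin{proof}
The Lie algebra $\gg$ acts semisimply on $\bigoplus_iU^i\oplus\bigoplus_j\gg_j$, preserving the summands, pairings and brackets. Let $G$ be the Zariski closure of the group generated by the exponentials of these operators. It has a faithful semisimple representation, so it is reductive, and $\tilde\cA^G=\tilde\cA^\gg$. This algebra has a finite strong generating set by Theorem \ref{thm:affine}. Lift it to $\cC$ by Theorem \ref{thm:limit}, and apply Lemma \ref{lem:deform}.
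\end{proof}

\begin{cor}\label{cor:three}
Let $\gg'$ and $\gg''$ be Lie superalgebras which contain $\gg$ and are semisimple as $\gg$-modules, with forms $B'$ and $B''$ extending $B$. In each of the following cases, $\Com(V^k(\gg,B),\cA^k)$ is strongly finitely generated for generic $k$.
\begin{enumerate}
\item $\cA^k=V^k(\gg',B')$.
\item $\cA^k=V^{k-l}(\gg',B')\otimes\cF$. Here $l$ is fixed, and $\cF$ is a free field algebra with a homomorphism $V^l(\gg,B)\to\cF$ under which $\gg$ acts semisimply and preserves the tensor factors.
\item $\cA^k=V^{k-l}(\gg',B')\otimes V^l(\gg'',B'')$, with $l$ generic.
\end{enumerate}
In the last two cases $V^k(\gg,B)$ acts diagonally.
\end{cor}

\begin{proof}
In each case $\cA^k=V^{k-l}(\gg',B')\otimes\cE$, where $\cE$ is $\CC$ (with $l=0$), $\cF$, or $V^l(\gg'',B'')$. Let $J^\xi\in\cE$ be the currents of level $l$. In the notation of Example \ref{ex:affine}, put
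$$\cA=\cV(\gg',l)\otimes\cE,\qquad a^\xi=b^\xi+tJ^\xi.$$
Condition (1) of Definition \ref{def:good} holds because $(1-lt^2)+lt^2=1$. The operator $t^{-1}a^\xi(0)$ is the derivation which sends $b^x$ to $b^{[\xi,x]}$ and acts on $\cE$ by $J^\xi(0)$. So condition (2) follows from \eqref{eq:pbw}, since tensor products of semisimple $\gg$-modules are semisimple. Finally, $\gg'=\gg\oplus\gg^\perp$ because $B$ is nondegenerate, and condition (3) holds with $\tilde\cA=\cF(\gg^\perp)\otimes\cE$. Now apply Corollary \ref{cor:general}.
\end{proof}

\begin{remark}
The same verification shows that Theorem \ref{thm:limit} applies, for any $l$, when $\cE$ is a nonzero graded quotient of $V^l(\gg'',B'')$.

In case (3), the proof excludes a countable set of $l$, and then a countable set of $k$ for each remaining $l$. The conclusion also holds for generic pairs $(k,l)\in\CC^2$. Indeed, by Theorem \ref{thm:affine} the weights of the generators have a bound $h$ independent of $k$ and $l$. The structure constants of $\cA^k$ are polynomials in $k$ and $l$. So for each $n$, the pairs for which the weight $n$ space of the coset is not spanned by monomials in its elements of weight at most $h$ form a constructible set. By the corollary this set contains no nonempty Zariski open set, so it lies in a curve.
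\end{remark}

\section{Two examples}\label{sec:examples}

\begin{example}
We illustrate Lemma \ref{lem:quadratic} for the rank one Heisenberg algebra. Here $s=2$ and $m=1$, the $x_i$ and $y_i$ are odd positive integers, and
$$R_1=\frac1{x_0+y_1}+\frac1{x_1+y_0}-\frac1{x_0+y_0}-\frac1{x_1+y_1}.$$
At $x_0=y_0=1$, $x_1=3$, $y_1=n-5$, this equals $\frac2{(n-2)(n-4)}-\frac14$, which is negative for all even $n\geq8$. So we may take $h=6$. The bound is not sharp, since this orbifold is strongly generated in weights $2$ and $4$; see \cite{LII}.
\end{example}

\begin{example}\label{ex:nagata}
Corollary \ref{cor:three} fails if the center of $\gg$ is allowed to act nonsemisimply. By Nagata's counterexample to Hilbert's fourteenth problem \cite{N}, there are an abelian Lie algebra $\gg$ and a finite-dimensional $\gg$-module $M$ such that $\Sym(M)^\gg$ is not finitely generated. Choose a form $B$ on $\gg$, and put $\gh=\gg\ltimes M$ and $\gg'=\gh\ltimes\gh^*$. Let $B'$ be the sum of the canonical pairing on $\gg'$ and the pullback of $B$ along the quotient map $\gg'\to\gg$. This is a form on $\gg'$ extending $B$.

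Let $\cV=V^k(\gg',B')$ with $k\neq0$. The quotient of $\cV$ by the span of the vectors $a(-2)b$ is $\Sym(\gg')$, and $M$ is a direct summand of the $\gg$-module $\gg'$. We obtain a $\gg$-map $\cV\to\Sym(M)$ which kills derivatives and takes normally ordered products to products. It has an equivariant section, because the modes $X^x(-1)$ for $x\in M$ commute. Hence $\cV^\gg$ maps onto $\Sym(M)^\gg$, and is not strongly finitely generated. On the other hand, $\cV^\gg=V^k(\gg,B)\otimes\Com(V^k(\gg,B),\cV)$ by the structure of graded modules over a Heisenberg algebra \cite[Theorem 1.7.3]{FLM}. So the coset is not strongly finitely generated for any $k\neq0$.
\end{example}

\begin{thebibliography}{CLIII}

\bibitem[BFH]{BFH} J. de Boer, L. Feh\'er and A. Honecker, \textit{A class of $\cW$-algebras with infinitely generated classical limit}, Nucl. Phys. B 420 (1994), 409--445.

\bibitem[CL]{CL} T. Creutzig and A. Linshaw, \textit{Cosets of affine vertex algebras inside larger structures}, arXiv:1407.8512.

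\bibitem[CLI]{CLI} T. Creutzig and A. Linshaw, \textit{The super $\cW_{1+\infty}$ algebra with integral central charge}, arXiv:1209.6032.

\bibitem[CLII]{CLII} T. Creutzig and A. Linshaw, \textit{Orbifolds of symplectic fermion algebras}, arXiv:1404.2686.

\bibitem[CLIII]{CLIII} T. Creutzig and A. Linshaw, \textit{Trialities of $\cW$-algebras}, arXiv:2005.10234.

\bibitem[FLM]{FLM} I. Frenkel, J. Lepowsky and A. Meurman, \textit{Vertex Operator Algebras and the Monster}, Academic Press, 1988.

\bibitem[FZ]{FZ} I. Frenkel and Y. Zhu, \textit{Vertex operator algebras associated to representations of affine and Virasoro algebras}, Duke Math. J. 66 (1992), 123--168.

\bibitem[GKO]{GKO} P. Goddard, A. Kent and D. Olive, \textit{Virasoro algebras and coset space models}, Phys. Lett. B 152 (1985), 88--92.

\bibitem[K]{K} V. Kac, \textit{Vertex Algebras for Beginners}, 2nd ed., University Lecture Series 10, Amer. Math. Soc., 1998.

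\bibitem[KR]{KR} V. Kac and A. Radul, \textit{Representation theory of the vertex algebra $\cW_{1+\infty}$}, Transform. Groups 1 (1996), 41--70.

\bibitem[Li]{Li} H. Li, \textit{Some finiteness properties of regular vertex operator algebras}, J. Algebra 212 (1999), 495--514.

\bibitem[LL]{LL} B. Lian and A. Linshaw, \textit{Vertex algebras and commutative algebras}, arXiv:2107.03243.

\bibitem[LI]{LI} A. Linshaw, \textit{A Hilbert theorem for vertex algebras}, arXiv:0903.3814.

\bibitem[LII]{LII} A. Linshaw, \textit{Invariant theory and the Heisenberg vertex algebra}, arXiv:1006.5620.

\bibitem[LIII]{LIII} A. Linshaw, \textit{Invariant subalgebras of affine vertex algebras}, arXiv:1011.2281.

\bibitem[LIV]{LIV} A. Linshaw, \textit{The structure of the Kac--Wang--Yan algebra}, arXiv:1205.4469.

\bibitem[N]{N} M. Nagata, \textit{On the fourteenth problem of Hilbert}, Proc. Internat. Congress Math. (Edinburgh, 1958), Cambridge Univ. Press, 1960, 459--462.

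\bibitem[R]{R} A. Riesen, \textit{Associated varieties of finite-group orbifolds}, arXiv:2611.03611.

\bibitem[W]{W} H. Weyl, \textit{The Classical Groups: Their Invariants and Representations}, Princeton Univ. Press, 1946.

\end{thebibliography}

\end{document}
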